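\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{example}{Example}
\renewcommand{\proofname}{\upshape\bfseries Proof}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\PP}{\mathcal P}

\title{Sieves and continuity of the inverse in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We simplify the proof of Reznichenko's theorem on $\Delta$-Baire spaces and
paratopological groups. The constructions of winning strategies are replaced by two
operations, restriction and product, on graphs of open rectangles. One clause of the
theorem, on dense $G_\delta$-subspaces, turns out to be false. We give a counterexample
and a corrected version of that clause, and prove all the others as stated.

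\smallskip\noindent
{\it Key words:} paratopological groups, continuity of the inverse,
$\Delta$-Baire spaces, sieves, topological games.
\end{abstract}

A {\it paratopological group} is a group with a topology that makes multiplication jointly
continuous. It is a {\it topological group} when inversion is continuous as well.
A question that goes back to Montgomery \cite{Mon} and Ellis \cite{El}, and was pursued in
\cite{Pf,Bo,AR,ACK,Moo}, is this: {\it which topological properties of a paratopological
group force its inversion to be continuous?} Reznichenko \cite{R} showed that the
$\Delta$-Baire property does. His main theorem \cite[Theorem~3]{R} describes two large classes
$\PP_k\subset\PP_b$, defined by games, whose Baire members are $\Delta$-Baire. Its proof
passes through six games, uses the game characterization of Baire spaces, and builds a new
strategy by recursion for each closure property. The method is developed further in
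\cite{R1,R2}. In \cite{R3} the closure properties of a narrower class are obtained from
sequences of covers, but the $\Delta$-Baire property is still reached through games.

We work instead with a graph of open rectangles in $X\times X$, called a sieve.
One restriction operation gives all the statements on $p$-spaces, $\Sigma$-spaces and
subspaces. One product operation gives both statements on products. Neither involves a
recursion, and games are needed only to put the result in its original form.
Representing strategies by sieves of open sets is an old idea; see \cite{ACK,Mi}.
From \cite{R} we keep the argument for Theorem~1, the final contradiction in Theorem~2,
the families $\gamma_n$ for $\Sigma$-spaces, and the compactness step in Proposition~4.
All of these are written out, and no result of \cite{R} is assumed.

The theorem in \cite{R} also asserts that $\PP_k$ is inherited by dense
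$G_\delta$-subspaces (Proposition~10 there). This is false. We refute it and repair it
after Theorem~3, which contains every other assertion.

All spaces are nonempty, regular and $T_1$. A {\it $\pi$-base} of an open set $U$ is a family
of nonempty open subsets of $U$ such that each nonempty open subset of $U$ contains one of
them. A set $P\subset X\times X$ is a {\it semi-neighborhood of the diagonal} if
$P_x=\{y:(x,y)\in P\}$ is an open neighborhood of $x$ for each $x\in X$.

\medskip
{\bf Definition \cite{R}.} A space $X$ is {\it $\Delta$-Baire} if the closure of every
semi-neighborhood of the diagonal contains a nonempty open square $W\times W$.

\begin{theorem}
If a paratopological group is $\Delta$-Baire, then it is a topological group.
\end{theorem}

\begin{proof}
Given a neighborhood $U$ of the identity, take an open neighborhood $V$ of the identity with
$\cl{V^2}\subset U$. Put $P_x=xV$, and let $W\times W\subset\cl P$ be a nonempty open square.
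If $g,h\in W$ and $O$ is a neighborhood of $h$, then $gV\times O$ meets $P$, so $O$ meets
$gV^2$. Hence $h\in\cl{gV^2}\subset gU$. Thus the symmetric neighborhood $W^{-1}W$ of the
identity lies in $U$, and therefore in $U^{-1}$.
\end{proof}

Consider two conditions on a sequence $(W_n)_{n\ge1}$ of subsets of $X$:
\begin{itemize}
\item[$(b)$] it has an {\it accumulation point}, that is, a point each of whose neighborhoods
meets $W_n$ for infinitely many $n$;
\item[$(k)$] some compact subset of $X$ meets every $W_n$.
\end{itemize}
Since a sequence of points in a compact set accumulates, $(k)$ implies $(b)$.

\medskip
{\bf Definition.} A {\it sieve} on $X$ is a directed graph with a distinguished vertex $o$,
the {\it root}, and a nonempty open rectangle $V_s\times W_s\subset X\times X$ at each
vertex $s$, such that $V_o=W_o=X$ and
\begin{itemize}
\item[(S)] for each $s$, the rectangles $V_t\times W_t$ with $s\to t$ form a $\pi$-base of
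$V_s\times V_s$.
\end{itemize}
A {\it thread} is the sequence $(V_n,W_n)=(V_{s_n},W_{s_n})$ along a path
$o\to s_1\to s_2\to\cdots$ for which $\bigcap_nV_{s_n}\ne\emptyset$. Paths may repeat vertices.
For $w\in\{b,k\}$, a sieve is a {\it $w$-sieve} if $(W_n)$ satisfies $(w)$ for every thread.

\medskip
Along any path we have $V_{n+1}\cup W_{n+1}\subset V_n$. Every space has the {\it full sieve}:
its vertices are all nonempty open rectangles, and $V\times W\to V'\times W'$ when
$V'\cup W'\subset V$.

The Baire property is used through the following argument of Oxtoby \cite{Ox1}.

\begin{lemma}
Let nonempty open subsets $O_s$ of a Baire space be attached to the vertices of a directed
graph so that $\{O_t:s\to t\}$ is a $\pi$-base of $O_s$ for each $s$. Then every vertex $s_0$
begins a path $s_0\to s_1\to\cdots$ with $\bigcap_nO_{s_n}\ne\emptyset$.
\end{lemma}

\begin{proof}
For each $s$ keep only a maximal set of arrows $s\to t$ with pairwise disjoint sets $O_t$.
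The union of these sets is dense in $O_s$. Hence the remaining paths $s_0\to\dots\to s_n$ of
length $n$ have pairwise disjoint sets $O_{s_n}$, whose union $D_n$ is dense in $O_{s_0}$.
Take $x\in\bigcap_nD_n$. For each $n$ exactly one of these paths has $x\in O_{s_n}$, and by
uniqueness they extend one another.
\end{proof}

\begin{theorem}
A Baire space with a $b$-sieve is $\Delta$-Baire.
\end{theorem}

\begin{proof}
Suppose that $P$ is a semi-neighborhood of the diagonal and $\cl P$ contains no nonempty open
square. Then for every nonempty open $O$ there is a nonempty open rectangle
$V\times W\subset O\times O$ that misses $P$ and has $\cl V\subset O$. Keep only the arrows
$s\to t$ for which
\[
\cl{V_t}\subset V_s\quad\text{and}\quad (V_t\times W_t)\cap P=\emptyset .
\]
By (S), the corresponding sets $V_t$ form a $\pi$-base of $V_s$. So the Lemma gives a thread
$(V_n,W_n)$ along these arrows. Let $x$ be an accumulation point of $(W_n)$. For each $n$ we
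have $x\in\cl{V_{n+1}}\subset V_n$, so the neighborhood $P_x$ of $x$ misses $W_n$.
This is a contradiction.
\end{proof}

We now construct sieves. The first operation is restriction.

\begin{proposition}
Let $S$ be a sieve on $X$, and let $Y$ be a dense subset of an open set $G\subset X$.
For $n\ge1$ let $\gamma_n$ be a family of open subsets of $G$ with union dense in $G$.
Then $Y$ has a sieve each thread of which has the form $(V_n\cap Y,W_n\cap Y)$, where
$(V_n,W_n)$ is a thread of $S$, $W_n\subset G$, and $\cl{V_n}$ lies in a member of $\gamma_n$.
Closures are taken in $X$.
\end{proposition}

\begin{proof}
The vertices are the root $(o,0)$ and all pairs $(s,n)$, $n\ge1$, such that $W_s\subset G$ and
$\cl{V_s}$ lies in a member of $\gamma_n$. Attach $(V_s\cap Y)\times(W_s\cap Y)$ to $(s,n)$,
and put $(s,n)\to(t,n+1)$ when $s\to t$. Only (S) needs checking. A nonempty open rectangle in
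$(V_s\cap Y)^2$ is the trace of an open rectangle $V\times W\subset(V_s\cap G)^2$. Take a
nonempty open $V'\subset V$ whose closure lies in a member of $\gamma_{n+1}$, and then
$s\to t$ with $V_t\times W_t\subset V'\times W$. The vertex $(t,n+1)$ is as required.
\end{proof}

A sequence of sets {\it converges} to $K$ if each neighborhood of $K$ contains all but
finitely many of its terms. We need the following properties of the classes considered
in \cite{R}.
\begin{itemize}
\item In a {\it pseudocompact} space every sequence of nonempty open sets satisfies $(b)$.
(Outside Tychonoff spaces, this is what the word means here and in \cite{R}.)
\item A {\it $p$-space} has open covers $\gamma_n$ such that, whenever sets $O_n\in\gamma_n$
have a common point, the sets $O_1\cap\dots\cap O_n$ converge to a compact set.
\item A {\it $\Sigma$-space} has locally finite families $\mathcal F_n$ of closed sets and a
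cover $\mathcal K$ by countably compact sets such that, whenever $K\in\mathcal K$ and
$O\supset K$ is open, $K\subset F\subset O$ for some $F\in\bigcup_n\mathcal F_n$.
In a {\it strong} $\Sigma$-space the members of $\mathcal K$ are compact.
\end{itemize}

\begin{proposition}
Pseudocompact spaces and $\Sigma$-spaces have $b$-sieves. Strong $\Sigma$-spaces and
$p$-spaces have $k$-sieves.
\end{proposition}

\begin{proof}
For a pseudocompact space take the full sieve. In the other cases restrict the full sieve by
Proposition~1 with $Y=G=X$. It is enough to make $(W_n)$ converge, along each thread, to a
compact set $K$, or to a countably compact one in the case of a $\Sigma$-space. Indeed, for
any points $x_n\in W_n$ the set $K\cup\{x_n:n\ge1\}$ is then compact or countably compact,
which gives $(k)$ or $(b)$, respectively.

For a $p$-space the given covers $\gamma_n$ do this. For a $\Sigma$-space let $\gamma_n$
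consist of the open sets that lie in every member of $\mathcal F_n$ they meet. Among the
nonempty open subsets of a given open set, one that meets the fewest members of
$\mathcal F_n$ belongs to $\gamma_n$; otherwise we could subtract a member from it.
So $\bigcup\gamma_n$ is dense. Given a thread, choose $K\in\mathcal K$ meeting
$\bigcap_nV_n$. If $K\subset F\in\mathcal F_m$, then $V_m$ meets $F$, so
$W_n\subset V_m\subset F$ for $n>m$. Thus $(W_n)$ converges to $K$.
\end{proof}

A dense subspace $Y\subset X$ is {\it $C$-dense} \cite{R,R1} if, whenever a sequence of open
sets $(W_n)$ satisfies $(b)$ in $X$, the sequence $(W_n\cap Y)$ satisfies $(b)$ in $Y$.

\begin{proposition}
If $X$ has a $b$-sieve, then so do its open, dense $G_\delta$, and $C$-dense subspaces.
If $X$ has a $k$-sieve, then so do its open subspaces.
\end{proposition}

\begin{proof}
Apply Proposition~1. For a $C$-dense $Y$ take $G=X$ and $\gamma_n=\{X\}$. Otherwise write
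$Y=\bigcap_nG_n$ with $G_n$ open and decreasing, where $G_n=Y$ if $Y$ is open. Take $G=G_1$ and
$\gamma_n=\{G_n\}$. An accumulation point of $(W_n)$ lies in $\bigcap_n\cl{V_n}\subset Y$. It is
also an accumulation point of $(W_n\cap Y)$, because $W_n\cap Y$ is dense in $W_n$.
If $Y$ is open and a compact set $K$ meets every $W_n$, then $K\cap\cl{V_1}$, together with a
point of $W_1$, is a compact subset of $Y$ that does the same.
\end{proof}

The second operation is the product.

\begin{proposition}
Any product of spaces with $k$-sieves has a $k$-sieve. The product of a space with a
$k$-sieve and a space with a $b$-sieve has a $b$-sieve.
\end{proposition}

\begin{proof}
In the sieve on each factor $X_a$ add a loop at the root $o_a$. A new thread is either
eventually equal to $(X_a,X_a)$ or is an old thread with terms $(X_a,X_a)$ inserted. So the
sieve remains a $k$-sieve or a $b$-sieve.

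Take as vertices the families $s=(s_a)$ with $s_a=o_a$ for all but finitely many $a$. Put
\[
V_s=\prod_aV_{s_a},\qquad W_s=\prod_aW_{s_a},\qquad
s\to t\iff s_a\to t_a\ \text{for all }a .
\]
To check (S) for a basic open subset of $V_s\times V_s$, use (S) on the finitely many
coordinates that this subset restricts or where $s_a\ne o_a$, and use the loop on the rest.
Threads of this sieve project to threads, so Tychonoff's theorem gives the first assertion.

For the second, let a compact set $K$ meet every $W_n'$, and let $(W_n'')$ accumulate at $y$.
For each neighborhood $O$ of $y$, the set $K\times O$ meets $W_n'\times W_n''$ for infinitely
many $n$. By compactness, $(W_n'\times W_n'')$ accumulates at a point of $K\times\{y\}$.
\end{proof}

It remains to express these results in the language of \cite{R}.

\medskip
{\bf The game $OD$.} Start with $U_0=X$. In round $n\ge1$, player $\beta$ names nonempty open
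sets $V_n,W_n\subset U_{n-1}$, and player $\alpha$ replies with a nonempty open
$U_n\subset V_n$.

\medskip
{\bf Winning conditions.} Let $w\in\{b,k\}$. Player $\alpha$ wins $G(OD,w)$ when $(W_n)$
satisfies $(w)$, and wins $G(OD,w^*)$ when $(W_n)$ satisfies $(w)$ or $\bigcap_nU_n=\emptyset$.
The class $\PP_w$ consists of the spaces on which $\alpha$ has a winning strategy in
$G(OD,w^*)$.

\begin{proposition}
A space belongs to $\PP_w$ if and only if it has a $w$-sieve.
\end{proposition}

\begin{proof}
The finite plays $(V_1,W_1,U_1,\dots,V_n,W_n,U_n)$ that follow a winning strategy of $\alpha$
form a $w$-sieve. The rectangle of such a play is $U_n\times W_n$, the root is the empty play,
and an arrow adds one round.

Conversely, given a $w$-sieve, $\alpha$ walks along it from $s_0=o$. In round $n$ he chooses
$s_{n-1}\to s_n$ with $V_{s_n}\times W_{s_n}\subset V_n\times W_n$ and plays $U_n=V_{s_n}$.
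If $\bigcap_nU_n\ne\emptyset$, then $(w)$ holds for the sets $W_{s_n}$, and hence for the
larger sets $W_n$.
\end{proof}

\begin{proposition}
If $X\in\PP_b$ is a Baire space, then $\beta$ has no winning strategy in $G(OD,b)$.
\end{proposition}

\begin{proof}
Let $\tau$ be a winning strategy of $\alpha$ in $G(OD,b^*)$, viewed as a function of the moves
of $\beta$, and let $\sigma$ be any strategy of $\beta$. Consider the tree of finite plays
$s=(V_1,W_1,U_1,\dots,V_n,W_n)$ that follow $\sigma$ and have
$U_i\subset\tau(V_1,W_1,\dots,V_i,W_i)$ for $i<n$. Put $O_s=\tau(V_1,W_1,\dots,V_n,W_n)$.
The Lemma applies, since $U_n$ may be any nonempty open subset of $O_s$. It gives a play
following $\sigma$ such that the replies of $\tau$ to the moves of $\beta$ have a common
point. So $(W_n)$ satisfies $(b)$, and $\sigma$ loses this play.
\end{proof}

Propositions 2--6 and Theorems 1 and 2 together give Reznichenko's theorem.

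\begin{theorem}
\leavevmode
\begin{itemize}
\item[\rm(a)] All $p$-spaces and strong $\Sigma$-spaces belong to $\PP_k$.
\item[\rm(b)] Arbitrary products and open subspaces of members of $\PP_k$ belong to $\PP_k$.
\item[\rm(c)] $\PP_k\subset\PP_b$.
\item[\rm(d)] All pseudocompact spaces and $\Sigma$-spaces belong to $\PP_b$.
\item[\rm(e)] Open, dense $G_\delta$, and $C$-dense subspaces of members of $\PP_b$ belong
to $\PP_b$.
\item[\rm(f)] The product of a member of $\PP_k$ and a member of $\PP_b$ belongs to $\PP_b$.
\end{itemize}
Let $X\in\PP_b$ be a Baire space. Then $\beta$ has no winning strategy in $G(OD,b)$ on $X$,
the space $X$ is $\Delta$-Baire, and every paratopological group homeomorphic to $X$ is a
topological group.
\end{theorem}

In particular, Baire $p$-spaces and Baire $\Sigma$-spaces are $\Delta$-Baire. So are products
of \v Cech-complete spaces, since the factors are $p$-spaces and the product is
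Baire \cite{Ox2}. So are locally pseudocompact spaces: open subspaces of pseudocompact spaces
are Baire members of $\PP_b$, and a space with an open $\Delta$-Baire subspace is
$\Delta$-Baire. We also recover \cite[Theorem~2]{R}: on a space that is not $\Delta$-Baire,
$\beta$ wins $G(OD,b)$ by playing the rectangles from the proof of our Theorem~2 with
$O=U_{n-1}$.

We turn to the clause omitted from (b). Its defect is that a compact set may meet $W_n$ only
outside the subspace. The space $Y$ below adapts a known construction of pseudocompact spaces
whose countable subsets are closed, due to Shakhmatov and Reznichenko; see \cite{Sh}.

\begin{example}
There is a Tychonoff space $X\in\PP_k$ with a dense $G_\delta$-subspace $Y\notin\PP_k$.
\end{example}

\begin{proof}
Let $A=\mathfrak c\times\omega_1$. List as $(p_\xi,z_\xi)$, $\xi<\mathfrak c$, all pairs
consisting of an irrational number and a $\{0,1\}$-valued function on an at most countable
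subset of $A$. Extend $z_\xi$ to $y_\xi\in2^A$ as follows: outside the domain of $z_\xi$, put
$y_\xi(\eta,i)=1$ exactly when $\eta=\xi$. In $\mathbb R\times2^A$ consider
\[
Y=\{(p_\xi,y_\xi):\xi<\mathfrak c\},\qquad X=Y\cup(\mathbb Q\times2^A).
\]
The set $Y$ is dense in $\mathbb R\times2^A$ and is a $G_\delta$ in $X$. A {\it basic set} will
mean $J\times[g]$, where $J$ is a bounded open interval and $[g]\subset2^A$ is the set of
extensions of a finite function $g$.

{\it Compact subsets of $Y$ are finite.} Let $B\subset\mathfrak c$ be countable and
$\eta\notin B$. Choose $(\eta,i)$ outside the domains of $z_\eta$ and of all $z_\xi$ with
$\xi\in B$. At this coordinate $y_\eta$ equals $1$ and all these $y_\xi$ equal $0$. So all
countable subsets of $Y$ are closed, and hence also discrete. The claim follows.

{\it $X\in\PP_k$.} In round $n$, player $\alpha$ finds a basic set $I_n\times[f_n]$ whose trace
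on $X$ lies in $W_n$. As $U_n\subset V_n$ he plays the trace of a basic set $J_n\times[g_n]$,
where $J_n$ has length less than $1/n$ and
$\operatorname{dom}g_n\supset\operatorname{dom}f_n$. Suppose that $(p,u)\in\bigcap_nU_n$.
Choose a rational $q_n\in I_n$, and let $u_n\in2^A$ agree with $f_n$ on its domain and with $u$
elsewhere. Then $(q_n,u_n)\in W_n$. For $n>m$ this point lies in $U_m$, so $|q_n-p|<1/m$ and
$u_n$ agrees with $u$ on $\operatorname{dom}f_m$. Outside $\bigcup_m\operatorname{dom}f_m$ they
always agree. Hence $(q_n,u_n)\to(p,u)$, and $(k)$ holds.

{\it $Y\notin\PP_k$.} Since $Y$ is dense, $\beta$ can always choose $V_n$ and $W_n$ disjoint,
with $V_n$ the trace on $Y$ of a basic set $J_n\times[g_n]$ such that $J_n$ omits the $n$th
rational and, for $n>1$, $\cl{J_n}\subset J_{n-1}$ and $g_n\supset g_{n-1}$. Then
$\bigcap_nJ_n$ contains an irrational $p$, and $(p,\bigcup_ng_n)=(p_\xi,z_\xi)$ for some $\xi$.
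Thus $(p_\xi,y_\xi)\in\bigcap_nV_n=\bigcap_nU_n$. The sets $W_n$ are pairwise disjoint, so no
finite set meets them all. Hence $(k)$ fails, and $\beta$ wins $G(OD,k^*)$.
\end{proof}

The clause becomes true for a subclass of $\PP_k$. Define a {\it $\delta$-sieve} like a sieve,
but let the $W_s$ be nonempty $G_\delta$-sets and replace (S) by
\begin{itemize}
\item[(S$_\delta$)] the rectangles $V_t\times W_t$ with $s\to t$ lie in $V_s\times V_s$, and
every nonempty $V\times W\subset V_s\times V_s$ with $V$ open and $W$ a $G_\delta$-set contains
one of them.
\end{itemize}
(Games in which the sets $W_n$ need not be open appear in \cite{R1}.) Let $\PP_\delta$ be the
class of spaces that have a $\delta$-sieve all of whose threads satisfy $(k)$.

\begin{theorem}
The class $\PP_\delta$ lies in $\PP_k$ and contains all $p$-spaces and strong $\Sigma$-spaces.
It is closed under arbitrary products, open subspaces and dense $G_\delta$-subspaces.
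\end{theorem}

\begin{proof}
The second half of the proof of Proposition~5 gives $\PP_\delta\subset\PP_k$. When $Y$ is a
$G_\delta$ in $X$, Proposition~1 holds for $\delta$-sieves, with $W_n\subset Y$. In its proof,
require $W_s\subset Y$ instead of $W_s\subset G$, and take for $W$ the given $G_\delta$-subset
of $Y$ itself. The proof of Proposition~2, applied to the full $\delta$-sieve, then covers
$p$-spaces and strong $\Sigma$-spaces.

If $Y$ is open or a dense $G_\delta$ in $X\in\PP_\delta$, restrict as in Proposition~3. Given a
thread, choose points $x_n\in W_n\subset Y$ lying in one compact subset of $X$. Their closure
is compact and is contained in $\{x_n:n\ge1\}\cup\bigcap_n\cl{V_n}\subset Y$.

In a product, a $G_\delta$-set may restrict countably many coordinates, so we let some
coordinates wait. Give the vertices of the $\delta$-sieve on $X_a$ {\it delay} $0$. For each
nonempty $G_\delta$-set $W\subset X_a$ and each $m\ge1$, add a vertex $(W,m)$ with rectangle
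$X_a\times W$ and delay $m$. Add a new root $o_a$ with delay $\infty$ and a loop. From each new
vertex draw arrows to all new vertices of smaller delay and to all successors of the old root.
A path from $o_a$ either stays there or eventually continues as a path from the old root.
So all threads still satisfy $(k)$.

Form the product as in Proposition~4, but now from the families $s=(s_a)$ that have, for each
finite $m$, only finitely many entries of delay at most $m$. Then $V_s$ is open and $W_s$ is a
$G_\delta$-set. It suffices to check (S$_\delta$) for $\prod_aV^a\times\prod_aW^a$, where the
open sets $V^a$ differ from $X_a$ for finitely many $a$, and the $G_\delta$-sets $W^a$ differ
from $X_a$ only for $a$ in a finite or infinite list of distinct indices $a_1,a_2,\dots$\,.
For the finitely many $a$ such that $V^a\ne X_a$ or $s_a$ has delay at most $1$, choose $t_a$
by (S$_\delta$). For the other $a$ put $t_a=(W^a,m-1)$ if $s_a$ has finite delay $m$, put
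$t_a=(W^a,j)$ if $s_a=o_a$ and $a=a_j$, and put $t_a=o_a$ otherwise. Then $(t_a)$ is the
required successor of $s$. Threads project to threads, and Tychonoff's theorem gives $(k)$.
\end{proof}

Thus every space obtained from $p$-spaces and strong $\Sigma$-spaces by repeatedly taking
products, open subspaces and dense $G_\delta$-subspaces does belong to $\PP_k$, as the
statement in \cite{R} would imply.

\end{document}
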